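\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\PA}{\mathcal{P}_{\mathcal{A}}}
\newcommand{\PB}{\mathcal{P}_{\mathcal{B}}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\StrPic}{\mathsf{Pic}^{\mathrm{str}}}
\newcommand{\PosPic}{\mathsf{Pic}^{+}}
\newcommand{\HR}{\mathrm{H}^1_{\mathbb{R}}}
\newcommand{\HdR}{\mathrm{H}^1_{\mathrm{dR}}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
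\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Polar decomposition of bimodules\\ and\\ strong Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that two $C^*$-algebras are strongly Morita equivalent if and only if their Pedersen ideals are Morita equivalent as complex algebras, and if and only if they are Morita equivalent as Banach algebras. No unit, countability condition or compatibility with the involutions is assumed. The proof rests on a polar decomposition of equivalence bimodules. For arbitrary $C^*$-algebras, and for hermitian star products on Poisson manifolds, each arrow of the ring-theoretic Picard groupoid factors uniquely into a strong arrow and a positive one. In the unital case the positive arrows are parametrized by a real first cohomology group, which on a symplectic manifold is $\HdR(M,\mathbb{R})[[\lambda]]$.
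\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is concerned with the question of how much of strong Morita theory can be recovered once involutions and inner products are forgotten. We answer it for the two classes of $^*$-algebras which Bursztyn and Waldmann brought into a common framework in \cite{BW}, namely $C^*$-algebras and hermitian star products.

The setting is that of Picard groupoids. Equivalence bimodules in the sense of ring theory are the arrows of a groupoid $\Pic$, and those equipped with completely positive inner products are the arrows of the \textit{strong Picard groupoid} $\StrPic$. A $C^*$-algebra $\A$ enters through its Pedersen ideal $\PA$, that is, its smallest dense ideal. Forgetting the inner products gives a morphism
\begin{equation}
\label{eq:forget}
\StrPic \longrightarrow \Pic .
\end{equation}
The comparison theorem of \cite[Sect.~7, 8]{BW} applies to a class of \textit{unital} $^*$-algebras containing unital $C^*$-algebras and hermitian star products. It says that \eqref{eq:forget} is injective and that the two groupoids have the same orbits, and it gives a criterion for surjectivity. For symplectic star products the criterion is $\HdR(M,\mathbb{C})=0$.

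For unital $C^*$-algebras the statement about orbits is due to Beer \cite{Beer}. Its extensions to non-unital $C^*$-algebras known to us all require additional structure on the equivalence. Ara \cite{Ara} characterized strong Morita equivalence by Morita equivalence of the Pedersen ideals as rings \textit{with involution}. Blecher, Muhly and Paulsen \cite{BMP} and Blecher \cite{Blecher} characterized it by \textit{completely contractive} pairings and functors. Morita equivalence of Banach algebras, in the sense of Lafforgue and Paravicini \cite{Paravicini}, requires neither. It is known to preserve $K$-theory and, in the presence of bounded approximate identities, the lattice of closed ideals \cite{ChungDu}.

Our first result (Theorem~\ref{thm:orbits}) is that no additional structure is needed. Suppose that dense ideals of two arbitrary $C^*$-algebras are linked by a purely algebraic Morita context whose pairings have dense span. Then the $C^*$-algebras are strongly Morita equivalent. In particular, the involution can be dropped from Ara's theorem when one works over $\mathbb{C}$, and the Banach-algebraic notion coincides with Rieffel's on $C^*$-algebras. As far as we know, both statements are new.

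The second result (Theorems~\ref{thm:polarC} and \ref{thm:polarstar}) describes \eqref{eq:forget} completely. Let $\PosPic(\A)$ be the set of classes $[\overline{\E}\otimes_{\A}\E]$, where $\E$ is a self-equivalence of $\A$. For Pedersen ideals of arbitrary $C^*$-algebras, and for hermitian star products, composition is a bijection
\begin{equation}
\label{eq:polarintro}
\StrPic(\B,\A)\times\PosPic(\A)\stackrel{\sim}{\longrightarrow}\Pic(\B,\A).
\end{equation}
So every ring-theoretic equivalence determines a canonical strong one. For unital $C^*$-algebras and for star products we also compute the second factor (Theorems~\ref{thm:H1} and \ref{thm:polarstar}). The exponential map gives a bijection
\begin{equation}
\label{eq:H1intro}
\HR(\A)\stackrel{\sim}{\longrightarrow}\PosPic(\A),
\end{equation}
where $\HR(\A)$ is the real vector space of $^*$-derivations modulo the inner (for star products, quasi-inner) ones. The surjectivity criteria of \cite{BW} for these algebras correspond to the case $\HR(\A)=0$.

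The unital proofs in \cite{Beer,BW} replace an idempotent matrix by a projection and then use the fact that isomorphic $C^*$-algebras are $^*$-isomorphic \cite{Gardner}. Without units there may be no non-zero idempotents, and isomorphisms of Pedersen ideals may be unbounded. We proceed instead by realizing the bimodule $\E$ as a space of operators, constructing a square root of the \textit{bimodule} $\E^*\E$, and forming $\E(\E^*\E)^{-1/2}$. The model for this is the polar decomposition of isomorphisms due to Gardner and Okayasu \cite{Gardner,Okayasu}. For star products we build on the decomposition of automorphisms found in \cite{BW}; the new point there is uniqueness modulo inner automorphisms.

The paper has the following structure. Section~\ref{sec:Pic} fixes the algebraic notions. In Section~\ref{sec:spatial} we represent Morita contexts by bounded operators, and in Section~\ref{sec:powers} we construct powers of positive bimodules. Section~\ref{sec:Cstar} contains the results on $C^*$-algebras and Section~\ref{sec:star} those on star products.

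\medskip\noindent
\textbf{Conventions:} Algebras, bimodules and their morphisms are linear over $\mathbb{C}$, or over $\mathbb{C}[[\lambda]]$ in the case of star products. Ideals are two-sided and need not be closed. A product of subspaces means the linear span of the products, with no closure taken. Statements in \cite{BW} are numbered as in the preprint version dated October 2004.

\section{Morita contexts and Picard groupoids}
\label{sec:Pic}

\subsection{Definitions}

A \textbf{Morita context} $(\E,\F)$ between algebras $\B$ and $\A$ consists of a $(\B,\A)$-bimodule $\E$, an $(\A,\B)$-bimodule $\F$, and bilinear pairings $\E\times\F\to\B$ and $\F\times\E\to\A$, written as products, which make
\[
\begin{pmatrix}\B&\E\\ \F&\A\end{pmatrix}
\]
an associative algebra. This is the \textbf{linking algebra} of the context.

Suppose that $\A$ and $\B$ are idempotent ($\A\A=\A$) and non-degenerate ($a\A=0$ or $\A a=0$ implies $a=0$). We call $\E$ an \textbf{equivalence bimodule} if it belongs to a context with non-degenerate pairings and
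\[
\E\F=\B,\qquad \F\E=\A,\qquad \B\E\A=\E,\qquad \A\F\B=\F,
\]
compare \cite{GS}. If such a bimodule exists, $\A$ and $\B$ are \textbf{Morita equivalent}. The isomorphism classes of equivalence bimodules form the sets of arrows $\Pic(\B,\A)$ of a groupoid, and $[\E]^{-1}=[\F]$. Composition is the tensor product divided by the degeneracy space of the pairings. This space depends only on the bimodule, since $\F x=0$ is equivalent to $\B x=0$. For unital algebras one obtains the usual Picard groupoid. We write $\Pic(\A)=\Pic(\A,\A)$.

Now let $\A$ and $\B$ be $^*$-algebras. The conjugate $\overline{\E}$ is the $(\A,\B)$-bimodule with $a\,\overline{x}\,b=\overline{b^*xa^*}$. A \textbf{strong equivalence bimodule} \cite[Def.~5.1]{BW} is a context as above with $\F=\overline{\E}$, such that the inner products $\langle x,x'\rangle_{\A}=\overline{x}x'$ and ${}_{\B}\langle x,x'\rangle=x\overline{x'}$ are hermitian and completely positive. The last condition means that every positive linear functional on the relevant matrix algebra is non-negative on the Gram matrices. Isometric isomorphism classes of such bimodules form $\StrPic(\B,\A)$.

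\subsection{Unitary and positive arrows}

Conjugation defines an involution $[\E]^\dagger=[\overline{\E}]$ on $\Pic$, and $(ef)^\dagger=f^\dagger e^\dagger$. An arrow $e$ is \textbf{unitary} if $e^\dagger=e^{-1}$. Arrows coming from $\StrPic$ are unitary by definition. The \textbf{positive} arrows at $\A$ are the elements of
\[
\PosPic(\A)=\{f^\dagger f\mid f\in\Pic(\A)\}.
\]

\begin{lemma}
\label{lem:criterion}
Assume that
\begin{enumerate}
\item[a)] $\StrPic(\B,\A)\to\Pic(\B,\A)$ is injective;
\item[b)] each $e\in\Pic(\B,\A)$ is a product $up$ with $u\in\StrPic(\B,\A)$ and $p\in\PosPic(\A)$;
\item[c)] the map $p\mapsto p^2$ is injective on $\PosPic(\A)$.
\end{enumerate}
Then \eqref{eq:polarintro} is a bijection, and the image of $\StrPic(\B,\A)$ is the set of unitary arrows in $\Pic(\B,\A)$.
\end{lemma}

\begin{proof}
If $e=up$, then $e^\dagger e=p^2$. So $e$ determines $p$ by c), and then $u$ by a). If $e$ is unitary, then $p^2=1$, whence $p=1$.
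\end{proof}

For unital $\A$ and $\Phi\in\Aut(\A)$, let $\ell(\Phi)$ be the class of $\A$ with the actions $a\cdot x\cdot a'=ax\Phi(a')$. The map $\ell:\Aut(\A)\to\Pic(\A)$ is a homomorphism whose kernel consists of the inner automorphisms \cite{Bass}, and it sends $^*$-automorphisms to strong arrows. With $\Phi^*(a)=\Phi(a^*)^*$, the map $\overline{x}\mapsto x^*$ shows that
\begin{equation}
\label{eq:elldagger}
\ell(\Phi)^\dagger=\ell(\Phi^*)^{-1}.
\end{equation}

\section{Spatial bimodules over $C^*$-algebras}
\label{sec:spatial}

\subsection{Families of operators}

In Sections~\ref{sec:spatial}--\ref{sec:Cstar}, $\A$ and $\B$ are non-zero $C^*$-algebras. We fix a set $\widehat{\A}$ containing one irreducible $^*$-representation $(\Hs_\pi,\pi)$ from each unitary equivalence class. The following facts are standard.

\begin{description}
\item[(F1)] The Pedersen ideal $\PA$ is a dense $^*$-ideal, is spanned by its positive elements, and is contained in every dense ideal \cite[Sect.~5.6]{Pedersen}. In particular $\PA\PA=\PA$, and $\PA=\A$ if $\A$ is unital. An ideal is dense if and only if no $\pi\in\widehat{\A}$ annihilates it.
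\item[(F2)] If $\xi_1,\dots,\xi_n\in\Hs_\pi$ are linearly independent, the map $\A\to\Hs_\pi^n$, $a\mapsto(\pi(a)\xi_i)_i$, is onto, and hence open (Kadison's transitivity theorem, \cite[Sect.~2.8]{Dixmier}). It follows that $\pi(\I)\xi=\Hs_\pi$ for every dense ideal $\I$ and every $\xi\neq0$, and that the module endomorphisms of $\Hs_\pi$ are scalars.
\item[(F3)] Every algebraically simple $\A$-module with non-zero action is isomorphic to $\Hs_\pi$ for exactly one $\pi\in\widehat{\A}$ \cite[2.9.6]{Dixmier}.
\end{description}
Since $\Hs_\pi=\pi(\I)\Hs_\pi$, a map between two of these modules which is linear over a dense ideal $\I$ is $\A$-linear.

For a bijection $\sigma:\widehat{\A}\to\widehat{\B}$ we put
\[
\Pi(\A)=\prod_{\pi\in\widehat{\A}}\mathfrak{B}(\Hs_\pi),\qquad
\Pi_\sigma=\prod_{\pi\in\widehat{\A}}\mathfrak{B}(\Hs_\pi,\Hs_{\sigma\pi}).
\]
These are full cartesian products: each component is a bounded operator, but no uniform bound is imposed. Products, adjoints, positivity and functional calculus are understood componentwise. The uniformly bounded families in $\Pi(\A)$ form a von Neumann algebra $\Pi^b(\A)$, which contains $\A$ as a $C^*$-subalgebra. A \textbf{scalar family} is a family $c=(c_\pi)$ of non-zero complex numbers.

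\begin{definition}
A subspace $\E\subseteq\Pi_\sigma$ is a \textbf{spatial equivalence} if there is a subspace $\F\subseteq\Pi_{\sigma^{-1}}$ with
\[
\E\F=\PB,\qquad \F\E=\PA,\qquad \PB\E\PA=\E,\qquad \PA\F\PB=\F.
\]
It is \textbf{unitary} if one can take $\F=\E^*$.
\end{definition}

Such an $\E$ is a $(\B,\A)$-bimodule and an equivalence bimodule for the Pedersen ideals, and $\E\Hs_\pi=\Hs_{\sigma\pi}$. The space $\F$ is unique, because a second one satisfies $\F'=\F'\E\F=\F$. We denote it by $\E^{-1}$. Under multiplication of subspaces the spatial equivalences form a groupoid with units $\PA$, and this groupoid is stable under taking adjoints. Moreover,
\begin{equation}
\label{eq:rule}
\E_1\subseteq\E_2\ \text{ and }\ \E_1^{-1}\subseteq\E_2^{-1}\quad\Longrightarrow\quad\E_1=\E_2,
\end{equation}
since $\E_2=\E_2\E_1^{-1}\E_1\subseteq\E_2\E_2^{-1}\E_1=\E_1$.

\subsection{Realization of Morita contexts}

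The algebraic part of the next proof is the classical transport of simple modules along a Morita context, see \cite{Amitsur}. The analytic part adapts the gliding hump argument of Johnson \cite{Johnson}.

\begin{proposition}
\label{prop:realize}
Let $\I\subseteq\A$ and $\J\subseteq\B$ be dense ideals, and let $(\E,\F)$ be a Morita context between $\J$ and $\I$ such that $\E\F$ is dense in $\B$ and $\F\E$ is dense in $\A$. Then there are a bijection $\sigma:\widehat{\A}\to\widehat{\B}$ and bimodule maps $t:\E\to\Pi_\sigma$ and $s:\F\to\Pi_{\sigma^{-1}}$ with
\[
t(x)s(y)=xy,\qquad s(y)t(x)=yx .
\]
The space $\PB\,t(\E)\,\PA$ is a spatial equivalence with inverse $\PA\,s(\F)\,\PB$.
\end{proposition}

\begin{proof}
Fix $\pi\in\widehat{\A}$ and write $\Hs=\Hs_\pi$. For $x\in\E$ and $\xi\in\Hs$, let $x\xi\in\Hom_{\mathbb{C}}(\F,\Hs)$ be the map $y\mapsto\pi(yx)\xi$, and let $V$ be the span of these maps. For $v\in V$, $j\in\J$ and $y\in\F$ put $(jv)(y)=v(yj)$ and $yv=v(y)$. By associativity of the linking algebra, these formulas make $V\oplus\Hs$ a module over it.

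As $\F\E$ is dense, $V\ne0$. If $v\neq0$, then $\F v$ is a non-zero $\I$-submodule of $\Hs$, so $\F v=\Hs$ by (F2). Therefore
\[
\J v\supseteq\E\F v=\E\Hs=V .
\]
The action of $\J$ extends to $\B$ by $b(jv)=(bj)v$, for a fixed $v\neq 0$. Indeed, if $jv=0$, then $\J$ annihilates $(bj)v$, so $(bj)v=0$. Thus $V$ is a simple $\B$-module, and by (F3) we may identify it with $\Hs_{\sigma\pi}$ for a unique $\sigma\pi\in\widehat{\B}$.

If we exchange the roles of the two algebras and apply the construction to $V$, we obtain the span of the maps $x\mapsto x(yv)$ in $\Hom_{\mathbb{C}}(\E,V)$. The map $\xi\mapsto(x\mapsto x\xi)$ is an $\I$-module isomorphism of $\Hs$ onto this span. By symmetry the two constructions are mutually inverse, so $\sigma$ is bijective.

We claim that each $y\in\F$ acts as a bounded operator $V\to\Hs$. There are two cases.

Suppose first that some $w=jx$, with $j\in\J$ and $x\in\E$, acts with infinite rank. Choose $\xi_n\in\Hs$ such that the vectors $\eta_n=w\xi_n$ are linearly independent, and assume that $y$ is unbounded. By (F2), the set
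\[
\{b\eta_n\mid b\in\B,\ \|b\|\le2^{-n},\ b\eta_1=\dots=b\eta_{n-1}=0\}
\]
is a neighbourhood of $0$ in $V$. So we can choose inductively $b_n\in\B$ with $\|b_n\|\le2^{-n}$, with $b_n\eta_m=0$ for $m<n$, and with
\[
\|y(b_n\eta_n)\|\ge n\|\xi_n\|+\Big\|y\sum_{m<n}b_m\eta_n\Big\| .
\]
For $b=\sum_nb_n$ we have $b\eta_n=\sum_{m\le n}b_m\eta_n$. Hence the element $a=y(bj)x$ of $\I$ satisfies $\|\pi(a)\xi_n\|\ge n\|\xi_n\|$ for all $n$, which is absurd.

Suppose now that all the elements $jx$ act with finite rank. Since $\F\J\E\Hs=\Hs$, there are $w=jx$, $y'\in\F$ and a bounded functional $\psi$ on $\Hs$ such that $f=\psi\circ\pi(y'w)$ is non-zero. For $a\in\I$ we have
\[
f\circ\pi(a)\circ y=(\psi\circ y')\circ(way).
\]
Here $way\in\J$ acts as a bounded operator of finite rank, so this functional is bounded. By (F2), applied to $\I^*$, every bounded functional on $\Hs$ has the form $f\circ\pi(a)$. The uniform boundedness principle now shows that $y$ is bounded.

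This proves the claim, and the same argument with the roles exchanged shows that each $x\in\E$ acts boundedly. Letting $\pi$ vary, we obtain $t$ and $s$.

Finally, let $\E_0=\PB t(\E)\PA$ and $\F_0=\PA s(\F)\PB$. Then $\E_0\Hs_\pi=\Hs_{\sigma\pi}$ and $\F_0\Hs_{\sigma\pi}=\Hs_\pi$. So $\F_0\E_0\subseteq\PA$ is an ideal of $\A$ which no irreducible representation annihilates. By (F1) it equals $\PA$. Likewise $\E_0\F_0=\PB$.
\end{proof}

Both Picard groupoids can now be described in spatial terms.

\begin{proposition}
\label{prop:dictionary}
\begin{enumerate}
\item[i)] Every class in $\Pic(\PB,\PA)$ contains a spatial equivalence. For spatial equivalences one has $[\E][\E']=[\E\E']$ and $[\E]^\dagger=[\E^*]$.
\item[ii)] If $\varphi:\E\to\E'$ is a $(\PB,\PA)$-bimodule isomorphism of spatial equivalences $\E\subseteq\Pi_\sigma$ and $\E'\subseteq\Pi_{\sigma'}$, then $\sigma=\sigma'$ and $\varphi$ is multiplication by a scalar family.
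\item[iii)] Up to isometric isomorphism, the strong $(\PB,\PA)$-equivalence bimodules are the unitary spatial equivalences, with inner products $x^*x'$ and $xx'^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
For i), apply Proposition~\ref{prop:realize} with $\I=\PA$ and $\J=\PB$. The maps $t$ and $s$ are injective because the pairings are non-degenerate, and $\PB t(\E)\PA=t(\E)$. A family annihilated by a Pedersen ideal is zero, so the kernel of the multiplication map $\E\otimes\E'\to\E\E'$ is the degeneracy space. The map $\overline{x}\mapsto x^*$ identifies $\overline{\E}$ with $\E^*$.

For ii), define $T:\Hs_{\sigma\pi}\to\Hs_{\sigma'\pi}$ by $\sum_i x_i\xi_i\mapsto\sum_i\varphi(x_i)\xi_i$. If $\sum_ix_i\xi_i=0$, then for all $x\in\E$ and $y\in\E^{-1}$,
\[
(xy)\sum\nolimits_i\varphi(x_i)\xi_i=\sum\nolimits_i\varphi\big(x(yx_i)\big)\xi_i=\varphi(x)\,y\sum\nolimits_ix_i\xi_i=0 .
\]
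The elements $xy$ span $\PB$, so $T$ is well defined. It is $\PB$-linear, and $\varphi^{-1}$ provides its inverse. By (F3) and (F2), $\sigma\pi=\sigma'\pi$ and $T$ is a non-zero scalar $c_\pi$. Thus $\varphi(x)=cx$.

For iii), let $\X$ be a strong equivalence bimodule and realize the context $(\X,\overline{\X})$ by maps $t$ and $s$. Then $t(x)\mapsto s(\overline{x})^*$ is an isomorphism of spatial equivalences, so $s(\overline{x})^*=c\,t(x)$ by ii). Hence $\langle x,x\rangle=\overline{c}\,t(x)^*t(x)$. Vector functionals are positive on $\PA$, so $c_\pi>0$ for all $\pi$. The map $c^{1/2}t$ therefore carries the two inner products to $x^*x'$ and $xx'^*$, and its image is unitary by fullness.

Conversely, if $\X$ is a unitary spatial equivalence, its Gram matrices are positive in the $C^*$-algebras $M_n(\A)$ and $M_n(\B)$. For matrices over a Pedersen ideal this agrees with algebraic positivity, see the proof of \cite[Lem.~6.6]{BW}. So $\X$ is a strong equivalence bimodule.
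\end{proof}

\section{Positive bimodules and their powers}
\label{sec:powers}

\subsection{Fractional powers}

The passage from integer to real exponents uses a classical uniqueness argument of Carlson type.

\begin{lemma}
\label{lem:carlson}
Let $h,k\in\Pi(\A)$ be positive, with $h\A k\subseteq\A$. Then $\sup_\pi\|h_\pi\|\,\|k_\pi\|<\infty$, and $h^r\A k^r\subseteq\A$ for all $r>0$.
\end{lemma}

\begin{proof}
The map $T:\A\to\A$, $T(a)=hak$, is continuous in each component. So it has closed graph and is bounded, say by $C>0$. By Kaplansky's density theorem,
\[
\|h_\pi\|\,\|k_\pi\|=\sup_{\|a\|\le1}\|h_\pi\pi(a)k_\pi\|\le C .
\]
Replace $(h_\pi,k_\pi)$ by $(h_\pi/\|h_\pi\|,\ \|h_\pi\|k_\pi/C)$ if $h_\pi\ne0$, and by $(0,0)$ otherwise. This multiplies $h^rak^r$ by the constant $C^{-r}$, so we may assume that $h$ and $k$ are contractions in $\Pi^b(\A)$.

For $a\in\A$, the function $g(z)=h^zak^z$, where $0^z=0$, is then bounded and norm holomorphic on the half-plane $\operatorname{Re}z>0$. For integers $n\geq1$ we have $g(n)=T^n(a)\in\A$. Let $\omega$ be a bounded functional on $\Pi^b(\A)$ which vanishes on $\A$. The zeros $z_n$ of a non-zero bounded holomorphic function on the half-plane satisfy the Blaschke condition
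\[
\sum_n\frac{\operatorname{Re}z_n}{1+|z_n|^2}<\infty,
\]
see \cite[Thm.~15.23]{Rudin} for the equivalent statement on the disc. The positive integers violate this condition, so $\omega\circ g=0$. By the Hahn--Banach theorem, $g$ takes values in $\A$.
\end{proof}

\begin{definition}
A spatial equivalence $\Delta\subseteq\Pi(\A)$ is \textbf{positive} if $\Delta$ and $\Delta^{-1}$ are spanned by their positive elements. In this case we put, for $r>0$,
\begin{align*}
\Delta_r&=\spn\{p\,h^rq\mid p,q\in\PA,\ 0\le h\in\Delta\},\\
\Delta_{-r}&=\spn\{p\,k^rq\mid p,q\in\PA,\ 0\le k\in\Delta^{-1}\}.
\end{align*}
\end{definition}

Note that $\Delta^*=\Delta$ and $\Delta_{\pm1}=\Delta^{\pm1}$. If $c$ is a scalar family with positive entries, then $c\Delta$ is again positive.

\begin{proposition}
\label{prop:powers}
Let $\Delta$ be a positive spatial equivalence and let $r,r'>0$. Then $\Delta_r$ is a positive spatial equivalence with inverse $\Delta_{-r}$, and $\Delta_r\Delta_{r'}=\Delta_{r+r'}$. Moreover, $\Delta_{1/2}$ is the only positive spatial equivalence whose square is $\Delta$.
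\end{proposition}

\begin{proof}
Let $h,h'\in\Delta$ and $k\in\Delta^{-1}$ be positive. Then $h\A k$ and $k\A h$ lie in $\A$, so Lemma~\ref{lem:carlson} gives
\begin{equation}
\label{eq:hk}
h^r\A k^r\subseteq\A,\qquad k^r\A h^r\subseteq\A .
\end{equation}
Thus $\Delta_r\Delta_{-r}$ and $\Delta_{-r}\Delta_r$ are ideals of $\A$ contained in $\PA$. For each $\pi$ one can choose $h$ and $k$ with $h_\pi\neq0$ and $k_\pi\neq0$, so $\Delta_{\pm r}\Hs_\pi=\Hs_\pi$ by (F2). By (F1), both ideals equal $\PA$. Hence $\Delta_r$ is a spatial equivalence with inverse $\Delta_{-r}$. By polarization, these two spaces are spanned by the positive elements $ph^rp^*$ and $pk^rp^*$, respectively.

For $a,a'\in\A$, two applications of \eqref{eq:hk} give
\[
k^{r+r'}a\,h^ra'\,h'^{\,r'}=k^{r'}\big((k^rah^r)a'\big)h'^{\,r'}\in\A .
\]
So $\Delta_{-(r+r')}\Delta_r\Delta_{r'}\subseteq\PA$. Multiplying on the left by $\Delta_{r+r'}$, we obtain $\Delta_r\Delta_{r'}\subseteq\Delta_{r+r'}$. The same argument for $\Delta^{-1}$ gives $\Delta_{-r'}\Delta_{-r}\subseteq\Delta_{-(r+r')}$, and equality follows from \eqref{eq:rule}.

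Finally, let $\Q$ be positive with $\Q^2=\Delta$. Every positive $g\in\Q$ is the square root of $g^2\in\Delta$, so $\Q=\PA\Q\PA\subseteq\Delta_{1/2}$. Likewise $\Q^{-1}\subseteq\Delta_{-1/2}$, and \eqref{eq:rule} gives $\Q=\Delta_{1/2}$.
\end{proof}

\begin{corollary}
\label{cor:scalar}
If $\Q$ and $\Q'$ are positive spatial equivalences and $\Q'=c\Q$ for a scalar family $c$, then $\Q'=|c|\Q$.
\end{corollary}

\begin{proof}
We have $\Q'^2=\Q'^*\Q'=(|c|\Q)^2$, and positive square roots are unique.
\end{proof}

\subsection{Polar decomposition}

\begin{theorem}
\label{thm:spatialpolar}
Every spatial equivalence $\E$ has a unique factorization $\E=\X|\E|$ with $\X$ unitary and $|\E|$ positive. One has $|\E|=(\E^*\E)_{1/2}$ and, writing $\F=\E^{-1}$,
\begin{equation}
\label{eq:X}
\X=\spn\{x\,k^{1/2}p\mid x\in\E,\ 0\le k\in\F\F^*,\ p\in\PA\}.
\end{equation}
\end{theorem}

\begin{proof}
The spatial equivalence $\Delta=\E^*\E\subseteq\Pi(\A)$ has inverse $\F\F^*$. By polarization these spaces are spanned by the elements $x^*x$ and $yy^*$, so $\Delta$ is positive. Put $\X=\E\Delta_{-1/2}$, which is the space \eqref{eq:X}. By Proposition~\ref{prop:powers}, $\E=\X\Delta_{1/2}$ and
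\[
\X^*\X=\Delta_{-1/2}\,\Delta\,\Delta_{-1/2}=\PA,\qquad
\X\X^*=\E\F\F^*\E^*=\PB .
\]
If $\E=\X'\Q$ is any factorization of the required kind, then $\Q^2=\Delta$. So $\Q=\Delta_{1/2}$ and $\X'=\X$.
\end{proof}

\section{Strong versus ring-theoretic equivalence of $C^*$-algebras}
\label{sec:Cstar}

\subsection{The equivalence relations}

Two Banach algebras are \textbf{Morita equivalent as Banach algebras} \cite{Paravicini} if they are linked by a Morita context which consists of essential Banach bimodules, and whose pairings are contractive and have dense span.

\begin{theorem}
\label{thm:orbits}
For arbitrary $C^*$-algebras $\A$ and $\B$ the following are equivalent:
\begin{enumerate}
\item $\A$ and $\B$ are strongly Morita equivalent in Rieffel's sense.
\item $\PA$ and $\PB$ are Morita equivalent as complex algebras.
\item $\A$ and $\B$ are Morita equivalent as Banach algebras.
\item There is a Morita context $(\E,\F)$ between a dense ideal of $\B$ and a dense ideal of $\A$ such that $\E\F$ and $\F\E$ are dense.
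\end{enumerate}
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ is contained in Ara's theorem \cite{Ara}, recalled in the introduction. For $1\Rightarrow3$, take an imprimitivity bimodule and its conjugate. Both $2$ and $3$ are special cases of $4$.

Assume $4$. By Proposition~\ref{prop:realize} there is a spatial equivalence, and by Theorem~\ref{thm:spatialpolar} there is a unitary one, $\X$. Each $x\in\X$ is a uniformly bounded family, because $x^*x\in\A$. So $\X$ is a $(\B,\A)$-bimodule of bounded operators $\bigoplus_\pi\Hs_\pi\to\bigoplus_\pi\Hs_{\sigma\pi}$ with $\X^*\X=\PA$ and $\X\X^*=\PB$. Its norm closure is an imprimitivity bimodule.
\end{proof}

\begin{remark}
\emph{(The role of ideals)}
In $2$, the Pedersen ideals cannot be replaced by the algebras themselves. The algebra $\B$ of compact operators on $\ell^2$ is strongly Morita equivalent to $\mathbb{C}$. But $\E\F=\B$ and $\F\E=\mathbb{C}$ would force $\PB=\E(\F\PB\E)\F$ to be $0$ or $\B$, whereas it consists of the finite-rank operators. In $4$, dense ideals cannot be replaced by dense subalgebras, since $\mathbb{C}[x]$ is dense both in $C([0,1])$ and in $C([0,1]\cup[2,3])$.
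\end{remark}

The same method extends Gardner's theorem \cite{Gardner}. An isomorphism of Pedersen ideals need not extend to the completions: an example is conjugation by $(\operatorname{diag}(1,n))_n$ on the finitely supported sequences in $c_0(\mathbb{N},M_2(\mathbb{C}))$.

\begin{corollary}
If $\PA$ and $\PB$ are isomorphic as complex algebras, then $\A$ and $\B$ are $^*$-isomorphic.
\end{corollary}

\begin{proof}
An isomorphism $\Phi:\PA\to\PB$ makes $\PA$ a $(\PB,\PA)$-equivalence bimodule. So there is a linear bijection $t$ of $\PA$ onto a spatial equivalence $\E$ with $t(aa')=t(a)a'=\Phi(a)t(a')$. Define $T_\pi(\sum_ia_i\xi_i)=\sum_it(a_i)\xi_i$. This is well defined, because $\Phi(a)\sum_it(a_i)\xi_i=t(a)\sum_ia_i\xi_i$, and it satisfies
\[
Ta=t(a)=\Phi(a)T .
\]
The first equality shows that $T_\pi$ is onto. The second shows that it is injective and has closed graph. So $T$ is an invertible element of $\Pi_\sigma$, and $\E=T\PA=\PB T$.

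With $h=T^*T$ we get $\Delta:=\E^*\E=h\PA$, and hence $h\Delta^{-1}=\PA=h^{-1}\Delta$. We apply Lemma~\ref{lem:carlson} to $h$ and the positive elements of $\Delta^{-1}$, and then to $h^{-1}$ and the positive elements of $\Delta$. This gives $h^{1/2}\Delta_{-1/2}\subseteq\PA$ and $h^{-1/2}\Delta_{1/2}\subseteq\PA$. Therefore $\Delta_{1/2}=h^{1/2}\PA$, and taking adjoints gives $h^{1/2}\PA=\PA h^{1/2}$. The unitary family $U=Th^{-1/2}$ thus satisfies $U\PA U^*=T\PA T^{-1}=\PB$. Passing to closures, $U\A U^*=\B$.
\end{proof}

\subsection{From $\Pic$ to $\StrPic$}

By \cite[Cor.~6.11]{BW}, $\StrPic(\PB,\PA)$ is in natural bijection with the set of isomorphism classes of $(\B,\A)$-imprimitivity bimodules. So the next theorem locates the $C^*$-algebraic Picard groupoid inside the ring-theoretic one.

\begin{theorem}
\label{thm:polarC}
For arbitrary $C^*$-algebras $\A$ and $\B$, composition is a bijection
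\[
\StrPic(\PB,\PA)\times\PosPic(\PA)\longrightarrow\Pic(\PB,\PA).
\]
In particular \eqref{eq:forget} is injective. Its image consists exactly of the unitary arrows.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:dictionary} to verify the conditions of Lemma~\ref{lem:criterion}. The elements of $\PosPic(\PA)$ are precisely the classes of positive spatial equivalences: each $\E^*\E$ is positive, and a positive $\Q$ equals $(\Q_{1/2})^*\Q_{1/2}$. So b) follows from Theorem~\ref{thm:spatialpolar}.

For a), let $\X$ and $\X'$ be unitary spatial equivalences which are isomorphic as bimodules. Then $\X'=c\X$ for a scalar family $c$. With $v=c/|c|$ we have two polar decompositions
\[
\X'\cdot\PA=(v\X)\cdot(|c|\PA).
\]
By uniqueness $\X'=v\X$, and multiplication by $v$ preserves both inner products.

For c), let $\Q$ and $\Q'$ be positive with $[\Q'^2]=[\Q^2]$. By Corollary~\ref{cor:scalar}, $\Q'^2=c\Q^2$ for a scalar family $c$ with positive entries. By Proposition~\ref{prop:powers}, $\Q'=c^{1/2}\Q$, so $[\Q']=[\Q]$.
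\end{proof}

\subsection{Positive arrows and derivations}

Let $\A$ be unital, so that $\PA=\A$. A $^*$-derivation is a derivation with $D(a^*)=D(a)^*$. We denote by $\HR(\A)$ the real vector space of $^*$-derivations modulo the inner ones; the latter are the maps $\im\ad(a)$ with $a=a^*\in\A$.

By the theorems of Sakai and Kadison, a derivation of a $C^*$-algebra of operators is bounded and is implemented by an element of the weak closure \cite[Sect.~4.1]{Sakai}. So the $^*$-derivations of $\A$ are the maps $D=-\im\ad(d)$, where $d\in\Pi^b(\A)$ is self-adjoint and $[d,\A]\subseteq\A$.

\begin{theorem}
\label{thm:H1}
For a unital $C^*$-algebra $\A$, the map
\[
\HR(\A)\longrightarrow\PosPic(\A),\qquad [D]\longmapsto\ell(\eu^{\im D}),
\]
is well defined and bijective.
\end{theorem}

\begin{proof}
Let $D=-\im\ad(d)$ as above. For real $r$, conjugation by $\eu^{rd}$ restricts to the automorphism $\eu^{\im rD}$ of $\A$. Hence
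\[
\Q(d):=\A\eu^d=\eu^d\A=\eu^{d/2}\A\eu^{d/2}
\]
is a positive spatial equivalence with inverse $\Q(-d)$. The map $x\mapsto x\eu^d$ shows that its class is $\ell(\eu^{\im D})$.

If $D-D'$ is inner, we can choose the implementing elements so that $d=d'+a$ with $a\in\A$. By the Lie product formula,
\[
\eu^d\eu^{-d'}=\lim_{n\to\infty}\big(\eu^{a/n}\eu^{d'/n}\big)^n\eu^{-d'}\in\A,
\]
and by symmetry its inverse lies in $\A$ too. So $\Q(d)=\Q(d')$, and the map is well defined.

To prove injectivity, suppose that $[\Q(d)]=[\Q(d')]$. By Proposition~\ref{prop:dictionary} and Corollary~\ref{cor:scalar}, $\Q(d)=c\,\Q(d')$ for a scalar family $c$ with positive entries. Both $c\in\A\eu^d\eu^{-d'}$ and $c^{-1}\in\A\eu^{d'}\eu^{-d}$ are bounded. Replacing $d'$ by $d'+\log c$, which does not change $D'$, we may assume that $c=1$. Then $\eu^d\A\eu^{-d'}=\A$, so $\eu^{rd}\eu^{-rd'}\in\A$ for all $r>0$ by Lemma~\ref{lem:carlson}. Differentiating at $r=0$ gives $d-d'\in\A$.

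To prove surjectivity, let $\Delta=\E^*\E$ for a spatial self-equivalence $\E$. Write $1=\sum_iy_ix_i$ with $x_i\in\E$ and $y_i\in\E^{-1}$, and put
\[
h=\sum\nolimits_ix_i^*x_i\in\Delta,\qquad k=\sum\nolimits_iy_iy_i^*\in\Delta^{-1}.
\]
The Cauchy--Schwarz inequality gives $\|\xi\|^4\le\langle\xi,h_\pi\xi\rangle\langle\xi,k_\pi\xi\rangle$ for $\xi\in\Hs_\pi$. Thus $h_\pi\ge\|k_\pi\|^{-1}$ and $k_\pi\ge\|h_\pi\|^{-1}$. By Lemma~\ref{lem:carlson}, there is a $C$ with $\|h_\pi\|\|k_\pi\|\le C$ for all $\pi$. So $hk\in\A$ is invertible in $\Pi^b(\A)$, and hence in $\A$. It follows that $h^{-1}=k(hk)^{-1}\in\Delta^{-1}$, and therefore
\[
\Delta=h(h^{-1}\Delta)\subseteq h\A\subseteq\Delta .
\]
Taking adjoints, $\Delta=h\A=\A h$. After multiplying $\Delta$ and $h$ by the scalar family $(\|h_\pi\|^{-1})$, we have $C^{-1}\le h\le1$, so $d=\log h$ is bounded. Since $h\A h^{-1}=\A$, Lemma~\ref{lem:carlson} gives $\eu^{rd}\A\eu^{-rd}\subseteq\A$ for $r>0$. Differentiating at $r=0$, we get $[d,\A]\subseteq\A$, and $\Delta=\Q(d)$.
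\end{proof}

\begin{corollary}
\label{cor:unital}
Let $\A$ and $\B$ be Morita equivalent unital $C^*$-algebras. Then
\[
\Pic(\B,\A)\cong\StrPic(\B,\A)\times\HR(\A),\qquad
\StrPic(\B)\backslash\Pic(\B,\A)\cong\HR(\A).
\]
In particular, \eqref{eq:forget} is onto $\Pic(\B,\A)$ if and only if all derivations of $\A$ are inner.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:polarC} and \ref{thm:H1}, noting that $\StrPic(\B)$ acts transitively on $\StrPic(\B,\A)$ and that the $^*$-derivations span all derivations.
\end{proof}

\begin{example}
\emph{(Compact operators with unit)}
Let $\A=\mathfrak{K}(\ell^2)+\mathbb{C}1$. It was observed in \cite[Ex.~7.12]{BW} that \eqref{eq:forget} is not onto for this algebra. The $^*$-derivations of $\A$ are the maps $-\im\ad(d)$ with $d=d^*\in\mathfrak{B}(\ell^2)$. So the coset space $\StrPic(\A)\backslash\Pic(\A)$ is the self-adjoint part of the Calkin algebra modulo $\mathbb{R}1$.
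\end{example}

\begin{remark}
Conjugation by a strong arrow preserves positivity. Hence Theorem~\ref{thm:H1} computes $\PosPic(\PB)$ whenever $\B$ is strongly Morita equivalent to a unital $C^*$-algebra. For other $C^*$-algebras we do not give a cohomological description of this set.
\end{remark}

\section{Hermitian star products}
\label{sec:star}

\subsection{Automorphisms and derivations}

Let $\A=(C^\infty(M)[[\lambda]],\star)$ and $\B=(C^\infty(M)[[\lambda]],\star')$ be hermitian star products on a Poisson manifold $M$, with complex conjugation as involution. A derivation of $\A$ is \textbf{quasi-inner} if it equals $\frac{\im}{\lambda}\ad(H)$ for some $H\in\A$. In this section $\HR(\A)$ denotes the real vector space of $^*$-derivations modulo the quasi-inner ones. We use three results of Bursztyn and Waldmann.

\begin{description}
\item[(S1)] For hermitian star products \eqref{eq:forget} is injective, and each arrow in $\Pic(\A,\B)$ has the form $\ell(\Phi)u$ with $\Phi\in\Aut(\A)$ and $u$ strong \cite[Prop.~7.7, Sect.~8.4]{BW}.
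\item[(S2)] Each $\Phi\in\Aut(\A)$ has the form $\eu^{\im\lambda D}\Psi$ with a $^*$-derivation $D$ and a $^*$-automorphism $\Psi$ \cite[Prop.~8.8]{BW}.
\item[(S3)] The star exponential of any $H\in\A$ is invertible and satisfies $\Ad(\Exp H)=\eu^{\ad H}$. If $W\in\A$ is invertible, then $\overline{W}\star W=\Exp L$ for some $L\in\A$. See \cite{BWK} and the proofs of \cite[Prop.~8.6, Thm.~8.9]{BW}.
\end{description}

For a $^*$-derivation $D$ put $\varepsilon(D)=\ell(\eu^{\im\lambda D})$. Since $(\eu^{\im\lambda D})^*=\eu^{-\im\lambda D}$, equation \eqref{eq:elldagger} gives
\begin{equation}
\label{eq:eps}
\varepsilon(D)^\dagger=\varepsilon(D),\qquad\varepsilon(D)^2=\varepsilon(2D).
\end{equation}

\begin{lemma}
\label{lem:BCH}
Two $^*$-derivations satisfy $\varepsilon(D)=\varepsilon(D')$ if and only if $D-D'$ is quasi-inner.
\end{lemma}

\begin{proof}
Let $\mathfrak{g}=\lambda\Der(\A)$ and $\mathfrak{n}=\ad(\A)$. As $\star$ is commutative modulo $\lambda$, we have $\mathfrak{n}\subseteq\mathfrak{g}$. The exponential is injective on $\mathfrak{g}$, and $\eu^X\eu^Y=\eu^{X\bullet Y}$, where $X\bullet Y\in\mathfrak{g}$ is the Baker--Campbell--Hausdorff series.

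The product $\bullet$ respects congruence modulo $\mathfrak{n}$. Indeed, $[X,\ad H]=\ad(XH)$ and $X(\A)\subseteq\lambda\A$ for $X\in\mathfrak{g}$. So if the entries of an iterated commutator of length $n$ are changed by elements of $\mathfrak{n}$, the commutator changes by an element of $\ad(\lambda^{n-1}\A)$. Thus the whole series changes by $\ad(H)$, where $H$ is a $\lambda$-adically convergent sum.

Put $X=\im\lambda D$ and $Y=\im\lambda D'$. Then $D-D'$ is quasi-inner if and only if $X\equiv Y$ modulo $\mathfrak{n}$. In this case $X\bullet(-Y)\in\mathfrak{n}$, so $\eu^X\eu^{-Y}$ is inner by (S3), and $\varepsilon(D)=\varepsilon(D')$.

Conversely, suppose that $\eu^X\eu^{-Y}$ is inner. Then so is its conjugate
\[
T=\eu^{-Y/2}\eu^X\eu^{-Y/2}.
\]
Write $T=\eu^Z=\Ad(W)$ with $Z\in\mathfrak{g}$ and $W\in\A$ invertible. The map $\Phi\mapsto\Phi^*$ is a group homomorphism which inverts each of the three factors of $T$, so $T^*=T^{-1}$. On the other hand, $\Ad(W)^*=\Ad(\overline{W})^{-1}$. Hence $T=\Ad(\overline{W})$ as well, and by (S3)
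\[
\eu^{2Z}=\Ad(\overline{W}\star W)=\eu^{\ad L}.
\]
So $Z\in\mathfrak{n}$, and $X=\frac{Y}{2}\bullet Z\bullet\frac{Y}{2}\equiv Y$ modulo $\mathfrak{n}$.
\end{proof}

\subsection{Polar decomposition for star products}

\begin{theorem}
\label{thm:polarstar}
Let $\A$ and $\B$ be hermitian star products on a Poisson manifold. Then $\varepsilon$ induces a bijection $\HR(\A)\to\PosPic(\A)$, and
\[
\StrPic(\B,\A)\times\HR(\A)\longrightarrow\Pic(\B,\A),\qquad(u,[D])\longmapsto u\,\ell(\eu^{\im\lambda D}),
\]
is a bijection. The image of \eqref{eq:forget} consists exactly of the unitary arrows.
\end{theorem}

\begin{proof}
Let $e\in\Pic(\B,\A)$. Applying (S1) and (S2) to $e^{-1}$ gives $e^{-1}=\varepsilon(-D)\ell(\Psi)u'$, with $D$ a $^*$-derivation, $\Psi$ a $^*$-automorphism and $u'$ strong. So $e=u\,\varepsilon(D)$ with $u$ strong, and $e^\dagger e=\varepsilon(2D)$ by \eqref{eq:eps}.

Taking $\B=\A$, we see that every positive arrow lies in the image of $\varepsilon$. Conversely, $\varepsilon(D)=\varepsilon(D/2)^\dagger\varepsilon(D/2)$ is positive. By Lemma~\ref{lem:BCH}, $\varepsilon$ therefore induces a bijection $\HR(\A)\to\PosPic(\A)$. Under this bijection squaring corresponds to multiplication by $2$, which is injective. Together with the injectivity in (S1), this verifies the three conditions of Lemma~\ref{lem:criterion}.
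\end{proof}

Suppose now that $M$ is symplectic. A closed form $\alpha\in\Omega^1(M,\mathbb{C})[[\lambda]]$ defines a derivation $D_\alpha$, given by $\frac{\im}{\lambda}\ad(H)$ on any open set on which $\alpha=\mathrm{d}H$. The map $\alpha\mapsto D_\alpha$ is a bijection onto $\Der(\A)$, under which exact forms correspond to quasi-inner derivations \cite{GR,BWK}. In \cite{BWK} this was used to describe the self-equivalences with trivial classical limit. Here it determines the cosets of the strong Picard group.

\begin{corollary}
\label{cor:symplectic}
For Morita equivalent hermitian star products $\A$ and $\B$ on a symplectic manifold $M$, there are canonical bijections
\begin{align*}
\Pic(\B,\A)&\cong\StrPic(\B,\A)\times\HdR(M,\mathbb{R})[[\lambda]],\\
\StrPic(\B)\backslash\Pic(\B,\A)&\cong\HdR(M,\mathbb{R})[[\lambda]].
\end{align*}
\end{corollary}

\begin{proof}
Since $\star$ is hermitian, $\overline{D_\alpha(\overline{f})}=D_{\overline{\alpha}}(f)$. So $D_\alpha$ is a $^*$-derivation if and only if $\alpha$ is real, and $\HR(\A)\cong\HdR(M,\mathbb{R})[[\lambda]]$. Now apply Theorem~\ref{thm:polarstar}.
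\end{proof}

Theorem~\ref{thm:polarstar} and Corollary~\ref{cor:symplectic} contain \cite[Thm.~8.9, Cor.~8.10]{BW}, which characterize the case in which the second factor is a single point.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Amitsur}
{\sc Amitsur, S.~A.:} {\em Rings of quotients and Morita contexts}. J. Algebra {\bf 17} (1971), 273--298.

\bibitem{Ara}
{\sc Ara, P.:} {\em Morita equivalence and Pedersen ideals}. Proc. Amer. Math. Soc. {\bf 129} (2001), 1041--1049.

\bibitem{Bass}
{\sc Bass, H.:} {\em Algebraic $K$-theory}. Benjamin, New York, 1968.

\bibitem{Beer}
{\sc Beer, W.:} {\em On Morita equivalence of nuclear $C^*$-algebras}. J. Pure Appl. Algebra {\bf 26} (1982), 249--267.

\bibitem{Blecher}
{\sc Blecher, D.~P.:} {\em On Morita's fundamental theorem for $C^*$-algebras}. Math. Scand. {\bf 88} (2001), 137--153.

\bibitem{BMP}
{\sc Blecher, D.~P., Muhly, P.~S., Paulsen, V.~I.:} {\em Categories of operator modules (Morita equivalence and projective modules)}. Mem. Amer. Math. Soc. {\bf 143} (2000), no.~681.

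\bibitem{BWK}
{\sc Bursztyn, H., Waldmann, S.:} {\em Bimodule deformations, Picard groups and contravariant connections}. $K$-Theory {\bf 31} (2004), 1--37.

\bibitem{BW}
{\sc Bursztyn, H., Waldmann, S.:} {\em Completely positive inner products and strong Morita equivalence}. Pacific J. Math. {\bf 222} (2005), 201--236; arXiv:math/0309402.

\bibitem{ChungDu}
{\sc Chung, Y.~C., Du, X.:} {\em Morita induction and preservation of geometric and dynamical ideals}. Preprint arXiv:2608.30380 (2026).

\bibitem{Dixmier}
{\sc Dixmier, J.:} {\em $C^*$-algebras}. North-Holland, Amsterdam, 1977.

\bibitem{GS}
{\sc Garc\'{\i}a, J.~L., Sim\'on, J.~J.:} {\em Morita equivalence for idempotent rings}. J. Pure Appl. Algebra {\bf 76} (1991), 39--56.

\bibitem{Gardner}
{\sc Gardner, L.~T.:} {\em On isomorphisms of $C^*$-algebras}. Amer. J. Math. {\bf 87} (1965), 384--396.

\bibitem{GR}
{\sc Gutt, S., Rawnsley, J.:} {\em Equivalence of star products on a symplectic manifold; an introduction to Deligne's \v{C}ech cohomology classes}. J. Geom. Phys. {\bf 29} (1999), 347--392.

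\bibitem{Johnson}
{\sc Johnson, B.~E.:} {\em The uniqueness of the (complete) norm topology}. Bull. Amer. Math. Soc. {\bf 73} (1967), 537--539.

\bibitem{Okayasu}
{\sc Okayasu, T.:} {\em Polar decomposition for isomorphisms of $C^*$-algebras}. T\^ohoku Math. J. {\bf 26} (1974), 541--554.

\bibitem{Paravicini}
{\sc Paravicini, W.:} {\em Morita equivalences and $KK$-theory for Banach algebras}. J. Inst. Math. Jussieu {\bf 8} (2009), 565--593.

\bibitem{Pedersen}
{\sc Pedersen, G.~K.:} {\em $C^*$-algebras and their automorphism groups}. Academic Press, London, 1979.

\bibitem{Rudin}
{\sc Rudin, W.:} {\em Real and complex analysis}. Third edition, McGraw-Hill, New York, 1987.

\bibitem{Sakai}
{\sc Sakai, S.:} {\em $C^*$-algebras and $W^*$-algebras}. Springer, Berlin, 1971.

\end{thebibliography}
\end{footnotesize}

\end{document}
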